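\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\M}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\MM}{\widetilde{\mathcal M}_{g,2}}
\newcommand{\TT}{\widetilde{\mathcal T}_{g,2}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The prime form, the Wronskian, and complete subvarieties of the moduli space of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Diaz' theorem that a complete subvariety of the moduli space of Riemann surfaces of genus $g\ge 2$ has dimension at most $g-2$. From the prime form and the Wronskian we build one explicit function of a Riemann surface with two points, and we apply the maximum modulus principle once, at a point where this function is largest. The argument needs no stratification, no coordinates given by critical values, and no tautological relations.
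\end{abstract}

\section{Introduction}

Abelian integrals have served to study the moduli of curves since the time of Riemann. Their periods map the moduli space $\M_g$ of smooth complex curves of genus $g\ge2$ injectively to the moduli space of principally polarized abelian varieties, and the Satake compactification of the latter shows that $\M_g$ contains complete curves for $g\ge3$. One is thus led to ask how large a complete subvariety of $\M_g$ can be. Arbarello \cite{arb} proposed to approach such questions through a flag of subvarieties defined by Weierstrass points. Working with a related flag, defined by branched covers of $\mathbb{CP}^1$, Diaz \cite{diaz} proved that the dimension is at most $g-2$.

Looijenga \cite{loo} developed this method into a proof that the tautological ring of $\M_g$ vanishes in degrees above $g-2$. Since that ring contains an ample class, Diaz' bound follows. The vanishing was later reproved and extended by Ionel \cite{ionel} and by Graber and Vakil \cite{grva}, using spaces of covers and of relative stable maps. Clader, Grushevsky, Janda and Zakharov \cite{cgjz} deduced it from the vanishing of the $(g+1)$-st power of the theta divisor on the universal abelian variety, by an elimination among tautological classes on curves with $2g+3$ marked points. We refer to \cite{mo} for a survey of the subject.

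A direct analytic proof of Diaz' theorem was found by Grushevsky and Krichever \cite{gk}; a variant appears in \cite{kr}. They attach to a curve with two points its differential of the third kind with real periods. Fixing these periods gives a foliation whose leaves are complex, of codimension $g$. They then maximize, one after another, the imaginary parts of $2g-1$ critical values of the abelian integral, and apply the maximum principle on the leaves at each step. To conclude they need the theorem of Krichever and Phong \cite{kp} that periods and critical values give local coordinates on the moduli space, also where zeros of the differential collide.

Our goal is to give a simpler proof. We take from \cite{gk} the space of curves with two points, the leaves, and the idea of using the maximum principle on them. In place of all the critical values we use the single function
$$
 F(\G,p,q)=\left(|E(p,q)|^2e^{-2\pi b^t(\im\tau)b}\right)^{g(g+1)/2}\,\frac{|W(p)W(q)|}{\det\im\tau}.
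$$
Here $\tau$ is the period matrix, $E$ is the prime form, $W$ is the Wronskian of the normalized holomorphic differentials, and $a+\tau b$, with $a,b\in\bbR^g$, is the Abel--Jacobi image of $p-q$. On a leaf $a$ and $b$ are constant, so $F$ is the modulus of a holomorphic function divided by $\det\im\tau$. Because $\log\det$ is strictly concave, such a function can have a positive maximum on a holomorphic disk only if $\tau$ is constant on the disk. The maximum principle thus shows at once that the {\it curve} does not move, and both the induction and the coordinate theorem become unnecessary.

The factors of $F$ are well known. The expression in parentheses is familiar from string theory \cite{dp}, and the norm of the Wronskian from Arakelov theory \cite{dj}. What is new, to our knowledge, is the use of this product to bound complete subvarieties. Besides elementary complex analysis and the existence of the universal curve over the Teichm\"uller space, we use only the classical theory of a compact Riemann surface, chiefly the bilinear relations, the prime form, and the theorems of Abel and Torelli. We construct $F$ in sections 2 and 3, and prove the theorem in section 4. The proof does not depend on any of the remarks.

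\section{Abelian integrals and the prime form}

We fix $g\ge 2$. The Teichm\"uller space $\cT_g$ is a complex manifold carrying a universal family of marked curves. The mapping class group acts on it properly discontinuously, with quotient $\M_g$ (see \cite[Ch.~XV]{acg}). Thus the map $\cT_g\to\M_g$ has discrete fibers, and is locally a quotient by a finite group.

\begin{df}
Let $\TT\to\cT_g$ be the fiber square of the universal family. It is a complex manifold, whose points are triples $(\G,p,q)$ consisting of a marked curve and two points on it, which may coincide. Let $\MM$ be its quotient by the mapping class group.
\end{df}

The map $\TT\to\cT_g$ is a proper submersion with fibers $\G\times\G$. Any compact subset of $\M_g$ lies in the image of a compact subset of $\cT_g$, so $\MM\to\M_g$ is also proper.

A marking of $\G$ gives a symplectic basis $A_1,\ldots,A_g,B_1,\ldots,B_g$ of $H_1(\G,\bbZ)$. Let $\Omega=(\Omega_1,\ldots,\Omega_g)^t$ be the basis of holomorphic differentials dual to the $A$-cycles, let $\tau$ be the matrix of its $B$-periods, and put $T:=\im\tau$. By the bilinear relations $\tau$ is symmetric, and
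\begin{equation}\label{gram}
 T_{jk}=\frac i2\int_\G\Omega_j\wedge\overline{\Omega}_k ,
\end{equation}
so that $T$ is positive definite. Given $p,q\in\G$, we choose lifts of them to the universal cover of $\G$, denoted by the same letters. There are then unique vectors $a,b\in\bbR^g$ such that
\begin{equation}\label{ab}
 u:=\int_q^p\Omega=a+\tau b;\qquad\text{in particular}\quad \im u=Tb.
\end{equation}

We now recall the prime form $E$, see \cite[Ch.~II]{fay} or \cite[Ch.~IIIb, \S1]{mum}. Only its square will be needed. There exists an odd theta characteristic $\delta$ for which the differential $\omega_\delta:=\sum_j\partial_j\theta[\delta](\tau,0)\,\Omega_j$ is not identically zero, and for $x,y$ in the universal cover of $\G$ one has
\begin{equation}\label{prime}
 E(x,y)^2=\frac{\theta[\delta]\big(\tau,\int_y^x\Omega\big)^2}{\omega_\delta(x)\,\omega_\delta(y)}.
\end{equation}
This is a $(-1)$-differential in each variable. Once local coordinates at the points are chosen, we identify any differential with its coefficient. The standard properties of the prime form are as follows.
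\begin{itemize}
\item[(E1)] $E(x,y)^2$ is holomorphic and symmetric, and vanishes exactly when $x$ and $y$ lie over the same point of $\G$. If one local coordinate $z$ is used for both points, then $E(x,y)^2/(z(x)-z(y))^2\to1$ as $x\to y$.
\item[(E2)] If $x$ is moved around a loop of class $\sum_j(m_jA_j+n_jB_j)$, then $\log|E(x,y)|$ changes by $\pi n^tTn+2\pi n^t\im\int_y^x\Omega$.
\end{itemize}

The following lemma is well known, and we include its short proof.

\begin{lem}\label{inv}
Let $z$ and $w$ be local coordinates on $\G$ near $p$ and $q$. The number
$$
 G(p,q):=|E(p,q)|^2\,e^{-2\pi b^tTb},
$$
computed in these coordinates, does not depend on the marking, on $\delta$, or on the lifts of $p$ and $q$.
\end{lem}

\begin{proof}
If $p$ and $q$ coincide on $\G$, then $G(p,q)=0$ for all choices. Otherwise consider
\begin{equation}\label{h}
 h(x):=\log\left|\frac{E(x,p)}{E(x,q)}\right|+2\pi\, b^t\im\int_p^x\Omega ,
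\end{equation}
which does not depend on the coordinate at $x$. When $x$ goes around a loop as in (E2), the first term changes by $-2\pi n^t\im u=-2\pi n^tTb$, and the second by $2\pi b^tTn$. Hence $h$ is a single-valued harmonic function on $\G\setminus\{p,q\}$. By (E1), near $p$ and $q$ respectively,
$$
 h=\log|z-z(p)|+c_p+o(1),\qquad h=-\log|w-w(q)|+c_q+o(1),
$$
where $c_p=-\log|E(p,q)|$ and $c_q=\log|E(p,q)|-2\pi b^tTb$. Thus $G(p,q)=e^{c_q-c_p}$.

Other choices give another harmonic function with the same logarithmic singularities. Its difference with $h$ extends to a harmonic function on all of $\G$, and so is constant. Adding a constant to $h$ does not change $c_q-c_p$.
\end{proof}

\section{A global function on $\MM$}

The quantity $G(p,q)$ still depends on the local coordinates, as the modulus of a $(-1)$-differential in each variable. We cancel this dependence by means of the Wronskian. Put $N:=g(g+1)/2$, write locally $\Omega_j=f_j(z)\,dz$, and let
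$$
 W:=\det\left(\frac{d^{\,k-1}f_j}{dz^{k-1}}\right)_{j,k=1}^g(dz)^N .
$$
This is the usual holomorphic $N$-differential vanishing at the Weierstrass points of $\G$. It is not identically zero, since the $f_j$ are linearly independent.

\begin{df}
For $(\G,p,q)\in\TT$ we set
\begin{equation}\label{F}
 F(\G,p,q):=G(p,q)^N\,\frac{|W(p)W(q)|}{\det T}.
\end{equation}
\end{df}

Any point of $\TT$ has a neighborhood $U$ over which we can choose one characteristic $\delta$, continuously varying lifts of $p$ and $q$, and coordinates $z,w$ near $p,q$ that are holomorphic on the total space of the family. With these choices
\begin{equation}\label{hol}
 \tau,\quad u,\quad W(p),\quad W(q),\quad E(p,q)^2\qquad\text{are holomorphic on } U.
\end{equation}
For the first four this holds because $\Omega$ varies holomorphically with the marked curve. For $E^2$ it then follows from (\ref{prime}) wherever the denominator is non-zero. At the remaining points it follows from (E1) and Cauchy's formula in $x$ and $y$, taken over small circles that avoid the zeros of $\omega_\delta$.

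\begin{prop}\label{global}
Formula (\ref{F}) defines a continuous function $F:\MM\to\bbR_{\ge0}$. It vanishes when $p=q$, and is not identically zero on any fiber of $\MM\to\M_g$.
\end{prop}

\begin{proof}
In each variable $G^N$ has weight $-N$ and $|W|$ has weight $N$, so $F$ does not depend on the local coordinates. A change of marking replaces $\Omega$ by $M\Omega$ for some $M\in GL(g,\bbC)$. This multiplies $W$ by $\det M$ and, by (\ref{gram}), multiplies $\det T$ by $|\det M|^2$. Together with lemma \ref{inv}, this shows that $F$ depends only on the isomorphism class of $(\G,p,q)$. It is continuous by (\ref{hol}), since $b=T^{-1}\im u$. Finally, by (E1) it is positive exactly when $p\ne q$ and neither point is one of the finitely many zeros of $W$.
\end{proof}

\section{The maximum principle on a leaf, and Diaz' theorem}

\begin{df}
Let $U\subset\TT$ be as in (\ref{hol}). For fixed $a,b\in\bbR^g$, the {\it leaf} $L_{a,b}\subset U$ is the analytic subset given by the $g$ holomorphic equations $u-a-\tau b=0$.
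\end{df}

By (\ref{ab}) every point of $U$ lies on a leaf. We will not need to know whether the leaves are smooth, or how they continue outside of $U$.

\begin{rem}
For $p\neq q$, the differential of the third kind with real periods used in \cite{gk} is $\Psi=2i\,\partial h$, with $h$ as in (\ref{h}). Modulo $2\pi\bbZ$, its $A$-periods are $2\pi b_j$ and its $B$-periods are $-2\pi a_j$. Away from the diagonal our leaves are therefore local pieces of those of \cite{gk}. In the theory of abelian schemes $a$ and $b$ are known as the Betti coordinates of $p-q$.
\end{rem}

\begin{prop}\label{max}
Let $\varphi:D\to U$ be a holomorphic map of the unit disk, with image contained in a leaf $L_{a,b}$. If $F\circ\varphi$ attains a positive maximum at $0$, then $\varphi$ is constant.
\end{prop}

\begin{proof}
We regard $F$ and the functions (\ref{hol}) as functions on $D$, and indicate their values at the origin by the subscript $0$. Since $b$ is constant, the function
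$$
 H:=\frac{E(p,q)^{2N}\,W(p)W(q)}{\det T_0}\,
 \exp\Big(2\pi iN\,b^t\tau b+i\tr\big(T_0^{-1}(\tau-\tau_0)\big)\Big)
$$
is holomorphic on $D$. Let $\mu_1,\ldots,\mu_g>0$ be the eigenvalues of the symmetric matrix $T_0^{-1/2}TT_0^{-1/2}$. Comparing with (\ref{F}), we get
\begin{equation}\label{key}
 |H|=F\cdot\frac{\det T}{\det T_0}\,e^{-\tr(T_0^{-1}(T-T_0))}=F\cdot\prod_{j=1}^g\mu_je^{1-\mu_j}.
\end{equation}
For $\mu>0$ we have $\mu e^{1-\mu}\le1$, with equality only for $\mu=1$. Therefore
$$
 |H|\le F\le F_0=|H_0|
$$
on $D$. By the maximum modulus principle $H$ is constant, and so $|H|=F=F_0>0$ everywhere. Now (\ref{key}) forces all $\mu_j$ to equal $1$. Thus $T=\im\tau$ is constant, and hence so is the holomorphic function $\tau$.

By the Torelli theorem the period matrix determines the curve up to isomorphism. Since the fibers of $\cT_g\to\M_g$ are discrete, the marked curve $\G$ is constant on $D$.

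The vector $u=a+\tau b$ is constant as well, so by Abel's theorem the divisors $p+q_0$ and $p_0+q$ on $\G$ are linearly equivalent. Note that $p_0\ne q_0$, because $F_0>0$. If the two divisors are equal, it follows that $(p,q)=(p_0,q_0)$. If not, they span a pencil of degree two. Then $\G$ is hyperelliptic, and $(p,q)=(\iota q_0,\iota p_0)$, where $\iota$ is its unique hyperelliptic involution. Thus $\varphi$ takes at most two values, and is constant because $D$ is connected.
\end{proof}

The theorem now follows by counting equations.

\begin{theo}[Diaz \cite{diaz}]
For $g\ge2$, every complete complex subvariety $Y\subset\M_g$ has dimension at most $g-2$.
\end{theo}

\begin{proof}
We may assume that $Y$ is irreducible, of dimension $d$; it need not be smooth. Let $Z\subset\TT$ be its preimage. Since $\cT_g\to\M_g$ is locally a quotient by a finite group, and $\TT\to\cT_g$ is a submersion with two-dimensional fibers, $Z$ is an analytic subset of dimension $d+2$ at each of its points.

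The preimage of $Y$ in $\MM$ is compact. By proposition \ref{global}, the function $F|_Z$ therefore attains a positive maximum at some point $\xi\in Z$. Choose a neighborhood $U$ of $\xi$ as in (\ref{hol}), and let $L\subset U$ be the leaf through $\xi$. As $L$ is given by $g$ holomorphic equations,
$$
 \dim_\xi(Z\cap L)\ge d+2-g.
$$
If this dimension were positive, $Z\cap L$ would contain an irreducible germ of a curve through $\xi$. Its normalization would give a non-constant holomorphic map $\varphi:D\to Z\cap L$ with $\varphi(0)=\xi$, contrary to proposition \ref{max}. Hence $d+2-g\le0$.
\end{proof}

\begin{rem}
Completeness was used only to find $\xi$. The same proof shows that the function $\G\mapsto\max_{p,q\in\G}F(\G,p,q)$ has no local maximum on any locally closed analytic subset of $\M_g$ of pure dimension at least $g-1$.
\end{rem}

\begin{rem}
The argument has a cohomological counterpart, if one grants two deeper facts. Pass to a finite cover of $Y$ that carries a family of curves. On the fiber square of this family, let $\Delta$ be the diagonal, let $K$ be the sum of the two relative canonical classes, and put $\Theta:=K+2\Delta$. The first fact is that $K$ is ample, as follows from the positivity of the relative canonical bundle of the universal curve \cite{wo}. The second is that $\Theta^{g+1}=0$, because $\Theta$ is twice the pullback of the theta class under the map $(p,q)\mapsto p-q$, see \cite{hain} and \cite[\S2.1]{cgjz}. Adjunction gives $\Theta\cdot\Delta=0$, so that
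$$
 \Theta^{d+2}=\Theta\cdot K^{d+1}=K^{d+2}+2\Delta\cdot K^{d+1}>0,
$$
and again $d+2\le g$. In the proof given above, the factor $|W(p)W(q)|/\det T$ takes the place of the first fact, and the $g$ equations of a leaf take the place of the second.
\end{rem}

\end{document}
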